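# Brownian approximation for the winding of geodesic rays chosen by a harmonic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the homological winding of a geodesic ray chosen by a harmonic measure on a Gromov hyperbolic space stays within $o(t^{1/p})$ of a Brownian motion, as soon as the walk has a moment of order $p>2$. This rate is optimal. It becomes a power of $\log t$ under an exponential moment. For walks with a first moment, we give necessary and sufficient conditions for the central limit theorem, its functional form, and the law of the iterated logarithm. The main tool is a Komlós–Major–Tusnády theorem for almost additive functionals of independent variables.

## 1. Introduction

### 1.1. The approximation problem

Let $\Omega$ be a geodesic Gromov hyperbolic space, not necessarily proper, with a basepoint $o$. Let $\Gamma$ be a countable group of isometries of $\Omega$. We fix a probability measure $\mu$ on $\Gamma$ which is *non-elementary*: some two loxodromic elements of the semigroup generated by its support have no common fixed point. Let $(b_n)$ be independent with law $\mu$, and put
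$$Z_n=b_1\cdots b_n,\qquad z_n=Z_no,\qquad \ell(\gamma)=d_\Omega(o,\gamma o),\qquad L_n=\ell(Z_n).$$
Almost surely $z_n$ converges to a point $\xi\in\partial\Omega$ [MT, Gou], whose law $\nu$ is the *harmonic measure*. Moments of $\mu$ always refer to $\ell$. They are weaker assumptions than moments in a word metric. Under a first moment, $L_n/n$ tends to a constant $\lambda>0$.

Bénard [Bé1] studied how the ray $r_\xi$ from $o$ to $\xi$ winds in $\Gamma\backslash\Omega$, for $\Omega$ proper and $\Gamma$ finitely generated. With moments taken in a word metric, he proved:

- a law of large numbers under a first moment;
- a central limit theorem and a law of the iterated logarithm under a second moment;
- a large deviation bound and a gambler's ruin estimate under an exponential moment.

We address the following question.

*How closely does the winding follow a Brownian motion, and what exactly must be assumed of $\mu$?*

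Two special cases give the flavour of the answer. Brownian motions are centered and may be degenerate. Almost sure approximations hold after an extension of the probability space.

**(I) Abelianized rays.**

**Corollary 1.1.** *Let $\Omega$ be a Cayley graph of a word hyperbolic group $\Gamma$, and $\pi:\Gamma\to\mathbb R^d$ a morphism. Assume that $\mu$ has a first moment and that $\mathbb E\pi(b_1)=0$. Then $\pi(r_\xi(n))/\sqrt n$ has a Gaussian limit if and only if $\pi(b_1)\in L^2$. If $\mu$ has a moment of order $p>2$, then $\pi(r_\xi(n))$ is almost surely within $o(n^{1/p})$ of a Brownian motion.*

**(II) The displacement.**

**Corollary 1.2.** *If $\mu$ has a moment of order $p>2$, there is a real Brownian motion $B$ such that $L_n=\lambda n+B(n)+o(n^{1/p})$ almost surely.*

The first corollary follows from Theorems 1.3 and 1.4. The second follows from Theorem 1.5 and Lemma 2.1.

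### 1.2. Winding of $\nu$-typical rays

Following [Bé1], we read the winding through a measurable map $i:\Omega\to\mathbb R^d$ which is *equivariant*: $i(\gamma x)=\pi(\gamma)+i(x)$ for a morphism $\pi:\Gamma\to\mathbb R^d$. Integrals of closed $\Gamma$-invariant $1$-forms are the basic example. The map is *locally bounded* if it is bounded on balls, and *quasi-Lipschitz* if $|i(x)-i(y)|\le Cd_\Omega(x,y)+C$.

Write $(x|y)_z$ for the Gromov product. Write $\gamma[s]$ for the point at distance $s$ from $o$ on a fixed geodesic from $o$ to $\gamma o$. Geodesic rays need not exist in a non-proper space, so we let $r_\xi(t)$ be any measurable choice of points such that, uniformly,
$$d_\Omega(o,r_\xi(t))=t+O(1),\qquad (r_\xi(t)|\xi)_o\ge t-O(1).$$
Geodesic rays qualify. In general one can take $\gamma[\lfloor t\rfloor]$, where $\gamma$ is the first element in an enumeration of $\Gamma$ with $(\gamma o|\xi)_o\ge t$.

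When $\ell$ and $\pi$ are $\mu$-integrable, we set
$$e_\nu=\lambda^{-1}\mathbb E\pi(b_1),\qquad X(t)=i(r_\xi(t))-te_\nu,\qquad F_n=\pi(Z_n)-L_ne_\nu .$$
For quasi-Lipschitz $i$, the integrability of $\pi$ follows from that of $\ell$. All Gaussian limits of $X$ below have covariance $A_\nu=\lambda^{-1}\lim\frac1n\mathrm{Cov}(F_n)$.

**Theorem 1.3 (Strong approximation).** *Let $i$ be quasi-Lipschitz.*

- *If $\mu$ has a moment of order $p>2$, there is a Brownian motion $W$ such that almost surely*
$$i(r_\xi(t))=te_\nu+W(t)+o(t^{1/p}).$$
- *If $\mu$ has an exponential moment, the error can be made $O((\log t)^{C_0})$, where $C_0$ is an absolute constant.*

The exponent $1/p$ cannot be lowered, and the second error cannot be $o(\log t)$ (Section 3.5). We do not reach the bound $O(\log t)$ which holds for sums of independent variables.

The next statement involves the recentered winding of one step, and its maximal size during that step:
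$$f(\gamma)=\pi(\gamma)-\ell(\gamma)e_\nu,\qquad D(\gamma)=\sup_{0\le s\le\ell(\gamma)}\big|i(\gamma[s])-i(o)-se_\nu\big|.$$
We write $a(t)=\sqrt{2t\log\log t}$.

**Theorem 1.4 (Exact conditions).** *Assume that $\ell,\pi\in L^1(\mu)$ and that $i$ is locally bounded.*

- (CLT) *The following are equivalent: $f\in L^2(\mu)$; $X(t)/\sqrt t$ has a Gaussian limit; $X(t)/\sqrt t$ is tight as $t\to\infty$.*

*Assume moreover that $i$ is quasi-Lipschitz.*

- (LLN) *Almost surely $X(t)=o(t)$.*
- (FCLT) *The processes $(X(Ns)/\sqrt N)_{s\ge0}$ converge in law to a Brownian motion, for the locally uniform topology, if and only if $f\in L^2(\mu)$ and $R^2\mu(D>R)\to0$ as $R\to\infty$.*
- (GR) *Suppose that the conditions of* (FCLT) *hold, that $d=1$ and that $A_\nu>0$. If $k_s\sim sk$ and $l_s\sim sl$ with $k,l>0$, the probability that $X$ leaves $[-k_s,l_s]$ from the top tends to $k/(k+l)$.*
- (LIL) *One has $X(t)=O(a(t))$ almost surely if and only if $f\in L^2(\mu)$ and $D^2/\log\log(3+D)\in L^1(\mu)$. In that case $X(t)=W(t)+o(a(t))$ almost surely for a Brownian motion $W$. In particular, the cluster set of $X(t)/a(t)$ is $A_\nu^{1/2}(\overline B(0,1))$.*

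**Remarks.** 1) For quasi-Lipschitz $i$ we have $|f|\le D\le C\ell+C$, so a second moment implies all these conditions. Thus the exponential moment in the gambler's ruin estimate of [Bé1] is not needed. We do not revisit large deviations.

2) The conditions are different from one another. On the tree of the free group $\langle u,v\rangle$, take $\pi(u)=1$, $\pi(v)=0$ and
$$\mu=\tfrac14(\delta_u+\delta_{u^{-1}})+\tfrac12\sum_k p_k\delta_{u^kvu^{-k}},\qquad \sum_k kp_k<\infty.$$
Then $f$ is bounded and $D(u^kvu^{-k})=k$. The CLT always holds, while the FCLT and the LIL may fail.

3) The equivalences fail without the first moment. Indeed $\sum p_k\mu^{*k}$ has the same harmonic measure as $\mu$. If $A_\nu\neq0$ and $\sum kp_k=\infty$, then $f$ is not square integrable for this new measure.

### 1.3. Defective cocycles

Let now $(b_n)$ be i.i.d. in any standard Borel space. A *defective cocycle*, in the sense of Mathieu and Sisto [MS], is a sequence of measurable functions $F_n=F_n(b_1,\dots,b_n)\in\mathbb R^d$ with $F_0=0$. Put
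$$F(m,n)=F_{n-m}(b_{m+1},\dots,b_n),\qquad \Delta(m,n)=F_n-F_m-F(m,n),\qquad \kappa_q=\sup_{m\le n}\|\Delta(m,n)\|_q .$$
We call the $\Delta(m,n)$ the *defects*.

**Theorem 1.5.** *Let $2<p<q$. Assume that $F_1\in L^p$ and $\kappa_q<\infty$. There are $\chi\in\mathbb R^d$ and a Brownian motion $W$ with covariance $\lim\frac1n\mathrm{Cov}(F_n)$ such that almost surely*
$$F_n=n\chi+W(n)+o(n^{1/p}).$$
*If $\|F_1\|_q+\kappa_q=O(q)$ as $q\to\infty$, the error can be made $O((\log n)^{C_0})$.*

This applies, for instance, to any quasimorphism along a random walk on a countable group, provided its value on one step is in $L^p$.

**Historical comments.** For sums of independent variables, the rates $o(n^{1/p})$ and $O(\log n)$ are due to Komlós, Major and Tusnády [KMT]. They were extended to vectors by Einmahl [Ei] and Zaitsev [Za]. Berkes, Liu and Wu [BLW] reach $o(n^{1/p})$ for stationary sequences whose dependence on the remote past decays fast enough. Rates for cocycles on linear groups appear in [CDM]. In a general hyperbolic space, distances along a geodesic path add up only coarsely, and we know of no such decay.

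For defective cocycles, the CLT is due to [MS]. For quasimorphisms, the CLT and the LIL are due to Björklund and Hartnick [BH]. Choi [Ch1, Ch2] proved both for $L_n$ under a second moment. The closest result to Corollary 1.2 that we know is by Astudillo Hernandez and Stadlbauer [AS]. They obtain the error $o(n^{1/4+\varepsilon})$ for the Green metric on a hyperbolic group, with finitely many increments which may be dependent.

The winding statistics of [Bé1] have since been applied in [BT] and [Bé2]. We know of no earlier rate of approximation for them, and of no converse to their limit laws. Theorem 1.4 rests on the fact that cancellations are twice as integrable as the steps. This was found by Choi [Ch1], and is used for matrix products by Péneau [Pé].

### 1.4. Strategy and organization of the paper

The pair $(F_n,L_n)$ is a defective cocycle whose defects are Gromov products. Once it is approximated by a Brownian motion, a change of time gives the approximation of $X$.

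The main difficulty is Theorem 1.5, which we prove by induction on scales. Suppose that a block of length $m$ is coupled with a Gaussian walk, and concatenate $M$ such blocks. The errors at the ends of the blocks add up to about $\sqrt M$ times one error, which is too much. We remove them by adding them, as a drift, to the last Gaussian block. The resulting path is no longer Gaussian, but it has an explicit density, and we transport it back to the Gaussian law. A Hermite expansion shows that the transport barely moves the endpoint. The error then grows like $M^{1/q}$ rather than $\sqrt M$. The argument does not use the theorem of [KMT].

Section 2 compares rays with sample paths. Section 3 proves Theorems 1.3 and 1.4. Section 4 lists open questions. Appendix A, which is independent of the geometry, proves Theorem 1.5.

## 2. Geodesic tracking of sample paths

Let $\delta$ be such that $(x|z)_w\ge\min((x|y)_w,(y|z)_w)-\delta$ for all points of $\Omega$. We use two results of Gouëzel [Gou, Theorem 1.1 and Corollary 3.13].

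- There is $c>0$ such that $\mathbb P(L_n\le cn)\le e^{-cn}$ for all $n$.
- There are $K>0$, $k_*\ge1$ and a finite set $S\subset\operatorname{supp}\mu^{*k_*}$ with the following properties. Every $s\in S$ has $\ell(s)>2K+\delta$. For all $x,y\in\Omega$, each of the inequalities $(x|sy)_o\le K$ and $(x|s^{-1}y)_o\le K$ holds for at least $15/16$ of the elements of $S$.

We say that $\zeta$ *dominates* $Y$ if $\mathbb P(Y>R)\le\mathbb P(\zeta>R)$ for all $R$. The next lemma is a version of the deviation inequalities of [Ch1, Ch2] and, for exponential moments, of [MS, BMSS]. We include a proof, based on Schottky sets as in [BMSS, Gou, Ch2].

**Lemma 2.1 (Deviation).** *There are random variables $\zeta_1,\zeta_2$ such that $\zeta_1$ dominates $(x|z_k)_o$ for all $x\in\Omega$ and $k\ge0$, and $\zeta_2$ dominates $(o|z_n)_{z_m}$ for all $m\le n$. If $\mu$ has a moment of order $p\ge1$, then $\zeta_1\in L^p$ and $\zeta_2\in L^{2p}$. If $\mu$ has an exponential moment, so do $\zeta_1$ and $\zeta_2$.*

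*Proof.* Write each $s\in S$ as a word of $k_*$ letters in $\operatorname{supp}\mu$. The uniform law on these words appears in $\mu^{\otimes k_*}$ with some weight $\omega\in(0,1)$. We may therefore generate the walk by blocks of $k_*$ steps. Each block is independently, with probability $\omega$, a *slot* filled with a uniform word.

Let $\mathcal W$ record the positions of the slots and the contents of the other blocks. Let $U_n$ be $K+\delta$ plus the sum of the $\ell(b_j)$ up to the end of the $n$-th slot, where each slot is counted with its largest possible total. Then $U_n$ is $\mathcal W$-measurable, and $U_n-K-\delta$ is a sum of $n$ i.i.d. geometric sums. We claim that
$$\mathbb P\big((x|z_k)_o>U_n\mid\mathcal W\big)\le2^{1-n}.\tag{2.1}$$

If the $n$-th slot ends after time $k$, then $(x|z_k)_o\le L_k\le U_n$. Otherwise, for $j\le n$, let $u_j,v_j$ be the positions of the walk before and after the $j$-th slot.

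- Given $\mathcal W$ and the earlier slots, $(x|v_j)_{u_j}\le K$ fails with probability at most $1/16$.
- Given $\mathcal W$ and the later slots, $(u_j|z_k)_{v_j}\le K$ fails with probability at most $1/16$.

Hence each condition fails for at least $n/2$ indices with probability at most $2^n16^{-n/2}=2^{-n}$. Outside these two events, both conditions hold for some $j$. Then $(v_j|z_k)_{u_j}>K+\delta$, so hyperbolicity gives $(x|z_k)_{u_j}\le K+\delta$. It follows that $(x|z_k)_o\le d_\Omega(o,u_j)+K+\delta\le U_n$, which proves (2.1).

Considering the first $n$ with $U_n>R$, we get
$$\mathbb P((x|z_k)_o>R)\le\sum_{n\ge1}2^{2-n}\,\mathbb P(U_n>R).$$

Next, $(o|z_n)_{z_m}$ has the law of $(\check z_m|z_{n-m})_o$, where $\check z$ is an independent walk with steps $b_j^{-1}$. Its slots are filled from $S^{-1}$ and give an independent copy $\check U$ of $U$. Apply (2.1) to each walk conditionally on the other. Given the two $\sigma$-algebras, the product exceeds $\min(U_j,\check U_j)$ with probability at most $2^{2-j}$. Therefore
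$$\mathbb P((o|z_n)_{z_m}>R)\le\sum_{j\ge1}2^{3-j}\,\mathbb P(U_j>R)^2 .$$

These two bounds, capped at $1$, define the tails of $\zeta_1$ and $\zeta_2$. Under a $p$-th moment, $\mathbb EU_n^p\le Cn^p$, and by Markov's inequality
$$\int_0^\infty R^{2p-1}\mathbb P(U_n>R)^2dR\le(\mathbb EU_n^p)^2 .$$
Under an exponential moment, $\mathbb Ee^{sU_n}\le C(3/2)^n$ for small $s>0$. The lemma follows. ∎

Put
$$V_n=\liminf_{k\to\infty}(o|z_k)_{z_n},\qquad V_n^*=1+V_n+V_{n+1}+(o|z_{n+1})_{z_n}.$$
By Fatou's lemma, $\zeta_2$ dominates $V_n$. By Borel–Cantelli, almost surely $V_n^*=o(n^{1/(2p)})$ under a $p$-th moment, and $V_n^*=O(\log n)$ under an exponential moment.

**Lemma 2.2 (Tracking).** *With $\xi'=Z_n^{-1}\xi$, we have*
$$d_\Omega\big(Z_nr_{\xi'}(s),\,r_\xi(L_n+s)\big)\le C(1+V_n)\qquad(s\ge0),\tag{2.2}$$
$$d_\Omega\big(Z_nb_{n+1}[s],\,r_\xi(L_n+s)\big)\le CV_n^*\qquad(0\le s\le\ell(b_{n+1})).\tag{2.3}$$

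*Proof.* Suppose that $d_\Omega(o,y)\le t+h$, and that $L_k-d_\Omega(y,z_k)\ge t-h$ for infinitely many $k$. For these $k$ we have $(y|z_k)_o\ge t-h$. For large $k$ we also have $(r_\xi(t)|z_k)_o\ge t-O(1)$. Hence $(y|r_\xi(t))_o\ge t-h-O(1)$, and so $d_\Omega(y,r_\xi(t))\le3h+O(1)$.

We apply this with $t=L_n+s$. Note that $L_k-d_\Omega(z_n,z_k)\ge L_n-2V_n-1$ for infinitely many $k$. Both points $y$ of the statement satisfy $d_\Omega(o,y)\le t+O(1)$.

For the first point, $d_\Omega(y,z_k)\le d_\Omega(z_n,z_k)-s+O(1)$ when $k$ is large. This gives (2.2).

For the second point, $d_\Omega(y,z_k)\le d_\Omega(z_{n+1},z_k)+\ell(b_{n+1})-s$. Since $L_{n+1}-\ell(b_{n+1})=L_n-2(o|z_{n+1})_{z_n}$, this gives (2.3). ∎

From now on $\ell,\pi\in L^1(\mu)$. Let $\tau(t)=\min\{n:L_n>t\}$. Almost surely $\tau(t)\sim t/\lambda$.

If $i$ is quasi-Lipschitz, (2.3) gives, for $0\le s\le\ell(b_{n+1})$,
$$X(L_n+s)=F_n+\big(i(b_{n+1}[s])-i(o)-se_\nu\big)+O(V_n^*).\tag{2.4}$$
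In particular,
$$X(t)=F_n+O\big(D(b_{n+1})+V_n^*\big)\qquad\text{for }n=\tau(t)-1.\tag{2.5}$$

For locally bounded $i$ we use the following substitute. It extends the stopping time estimates of [Bé1] to non-proper spaces.

**Lemma 2.3 (Exit).** *The variables $d_\Omega(z_{\tau(t)},r_\xi(t))$, $t\ge0$, are tight. If $i$ is locally bounded, so are the variables $X(t)-F_{\tau(t)}$.*

*Proof.* We have $d_\Omega(x,z_k)-d_\Omega(x,o)=L_k-2(x|z_k)_o$. By Gouëzel's bound and the integrability of $\zeta_1$, the sum $\sum_k\mathbb P(L_k-2(x|z_k)_o\le1)$ is bounded uniformly in $x$. By the Markov property, the expected number of visits of $(L_n)$ to an interval of length $1$ is then at most a constant $C$. Hence
$$\mathbb P(\ell(b_{\tau(t)})>R)\le\sum_n\mathbb P\big(L_n\le t,\ \ell(b_{n+1})>\max(R,t-L_n)\big)\le C\sum_{j\ge0}\mu(\ell>\max(R,j)).$$
This tends to $0$ as $R\to\infty$, so $L_{\tau(t)}-t$ is tight.

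By the strong Markov property, $\zeta_1$ dominates $V_{\tau(t)}$. The first claim now follows from (2.2) with $s=0$. The second follows by equivariance. ∎

## 3. Limit laws for geodesic rays

### 3.1. Preliminaries

The sequence $L_n$ is a defective cocycle with defects $-2(o|z_n)_{z_m}$. The defects of $F_n$ are $2(o|z_n)_{z_m}e_\nu$. By Lemma 2.1, the norms of all these defects are dominated by one square integrable variable.

Lemma A.1 gives $\mathbb EL_n=n\lambda+O(1)$, whence $\mathbb EF_n=O(1)$. We can thus write
$$F_n=\sum_{k\le n}\big(f(b_k)-\mathbb Ef(b_1)\big)+N_n+O(1),\tag{3.1}$$
where $N$ is a centered defective cocycle with $N_1=0$.

By (A.4), $N_n$ is almost surely within $o(\sqrt n)$ of a martingale with stationary ergodic $L^2$ increments. If $f\in L^2(\mu)$, the same is true of $F_n$:
$$F_n=H_n+o(\sqrt n)\quad\text{a.s.},\qquad\mathrm{Cov}(H_1)=\lambda A_\nu .\tag{3.2}$$
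Such a martingale satisfies Donsker's invariance principle [Bi, Theorem 18.3]. It is also almost surely within $o(a(n))$ of a Brownian motion with the same covariance [Be, Cu]. In particular $N_n/\sqrt n$ is tight, and $N_n=O(a(n))$ almost surely.

Finally, by Borel–Cantelli, any Brownian motion $B$ has a random constant $C$ such that
$$|B(s)-B(t)|\le C\sqrt{(1+|s-t|)\log(2+s+t)}\qquad(s,t\ge0).\tag{3.3}$$

### 3.2. Strong approximation

*Proof of Theorem 1.3.* Write $\mathcal E(t)$ for any error which is almost surely $o(t^{1/p})$ in the first case, and $O((\log t)^{C_0})$ in the second.

By Lemma 2.1, Theorem 1.5 applies to $(F_n,L_n)$, with $q=2p$ in the first case. It gives a Brownian motion $(B,B')$ in $\mathbb R^d\times\mathbb R$ such that
$$F_n=B(n)+\mathcal E(n),\qquad L_n=\lambda n+B'(n)+\mathcal E(n).$$
The variables $\ell(b_n)$, $D(b_n)$ and $V_n^*$ are $\mathcal E(n)$. With $\tau=\tau(t)$, (2.5) therefore yields
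$$X(t)=B(\tau)+\mathcal E(t),\qquad t=\lambda\tau+B'(\tau)+\mathcal E(t).$$

Let $\sigma=\sigma(t)$ be the first time at which $\lambda\sigma+B'(\sigma)=t$. Then $\sigma\sim t/\lambda$, and (3.3) gives
$$\lambda|\tau-\sigma|\le C\sqrt{(1+|\tau-\sigma|)\log t}+\mathcal E(t).$$
Thus $\tau-\sigma=\mathcal E(t)$. By (3.3) again, $X(t)=B(\sigma(t))+\mathcal E(t)$.

By the strong Markov property, $(B(\sigma(n)))_{n\in\mathbb N}$ has i.i.d. increments. They have an exponential moment, because $\sigma(1)$ has one. By Wald's identities they are centered, with covariance $\lambda^{-1}\mathrm{Cov}(B(1))=A_\nu$.

Apply Theorem 1.5 to this random walk, and glue the two couplings along it. We obtain $X(n)=W(n)+\mathcal E(n)$. Between consecutive integers, $X$ moves by $O(1)$ and $W$ by $O(\sqrt{\log n})$. ∎

Comparable changes of time are used for regenerative processes in [MR, BS].

### 3.3. Central limit theorem

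*Proof of Theorem 1.4* (CLT). Assume $f\in L^2(\mu)$. By (3.2), Donsker's principle and $\tau(t)\sim t/\lambda$, the variable $F_{\tau(t)}/\sqrt t$ converges in law to $\mathcal N(0,A_\nu)$. By Lemma 2.3, so does $X(t)/\sqrt t$. Convergence implies tightness.

Assume now that $X(t)/\sqrt t$ is tight as $t\to\infty$. Put $t=2\lambda n$ and $s=t-L_n$. With probability tending to $1$, we have $s\in[\lambda n/2,2\lambda n]$. Let $X'$ be the process associated with $\xi'=Z_n^{-1}\xi$. It has the law of $X$ and is independent of $s$, so $X'(s)/\sqrt n$ is tight.

By (2.2) and Lemma 2.3, both $r_\xi(t)$ and $Z_nr_{\xi'}(s)$ are at a tight distance from $z_{\tau(t)}$. As $i$ is equivariant and locally bounded, $X(t)-F_n-X'(s)$ is tight. Hence $F_n/\sqrt n$ is tight.

By (3.1), the sums $n^{-1/2}\sum_{k\le n}(f(b_k)-\mathbb Ef(b_1))$ are tight. For i.i.d. summands this forces a finite variance. ∎

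### 3.4. Pathwise laws

*Proof of* (LLN). Almost surely $F_n$, $D(b_n)$ and $V_n^*$ are $o(n)$. We conclude by (2.5). ∎

*Proof of* (FCLT) *and* (GR). The condition $R^2\mu(D>R)\to0$ is equivalent to
$$N^{-1/2}\max_{n\le N}D(b_n)\to0\quad\text{in probability.}\tag{3.4}$$
Suppose that this holds and that $f\in L^2(\mu)$. By (2.5) and (3.2),
$$N^{-1/2}\sup_{t\le N}|X(t)-H_{\tau(t)-1}|\to0\quad\text{in probability.}$$
The FCLT follows from Donsker's principle for $H$ and from $\tau(t)\sim t/\lambda$. It implies (GR), since leaving $[-k,l]$ from the top is a continuity event for a non-degenerate Brownian motion, of probability $k/(k+l)$.

Conversely, the FCLT implies the CLT, so $f\in L^2(\mu)$. By (2.4), almost surely
$$D(b_{n+1})\le\sup_{s\le\ell(b_{n+1})}|X(L_n+s)-X(L_n)|+o(\sqrt n).\tag{3.5}$$
Moreover $L_N=O(N)$ and $\max_{n\le N}\ell(b_n)=o(N)$. Since the limit process is continuous, (3.4) follows. ∎

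*Proof of* (LIL). By the two Borel–Cantelli lemmas, the condition on $D$ is equivalent to $D(b_n)=o(a(n))$ almost surely, and also to $D(b_n)=O(a(n))$ almost surely.

If it holds and $f\in L^2(\mu)$, then (2.5) and (3.2) give $X(t)=B(\tau(t)-1)+o(a(t))$, where $B$ is a Brownian motion with covariance $\lambda A_\nu$. Strassen's functional law of the iterated logarithm allows us to replace $\tau(t)-1$ by $t/\lambda$. We take $W(t)=B(t/\lambda)$.

Conversely, assume $X(t)=O(a(t))$ almost surely. Then (3.5) gives $D(b_n)=O(a(n))$, and (2.4) gives $F_n=O(a(n))$. By (3.1), the centered sums of the $f(b_k)$ are $O(a(n))$. The converse of the law of the iterated logarithm [St] gives $f\in L^2(\mu)$. ∎

### 3.5. Optimality of the rates

Let $\Omega$ be the tree of $\langle u,v\rangle$. Take $\pi(u)=1$, $\pi(v)=0$, and $i$ affine on edges. Let $b_n=u^{k_n}v$, where the $k_n\ge0$ are i.i.d., integrable and non-constant. The ray $r_\xi$ spells the word $b_1b_2\cdots$, and $e_\nu<1$.

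On an interval of length $k_n$ located near time $\lambda n$, the process $X$ increases by $(1-e_\nu)k_n$. If $X-W=o(t^{1/p})$ for some Brownian motion $W$, then (3.3) forces $k_n=o(n^{1/p})$. This means $k_1\in L^p$. So in this family the $p$-th moment is necessary as well as sufficient.

For $\mu=\frac12(\delta_u+\delta_v)$, the process $2X$ is a simple random walk. An error $o(\log t)$ is then excluded by Bártfai's theorem [Bá].

## 4. Open questions

- (Logarithmic rate) Can one take $C_0=1$ in Theorem 1.3? The question is already open to us for Theorem 1.5 with bounded defects. There, we can only bound the third moments of $F_n-\mathbb EF_n$ by $O(n\log n)$, instead of $O(n)$.
- (Cusps) What are the exact conditions for the FCLT and the LIL when $i$ is only locally bounded?

## Appendix A. Strong approximation of defective cocycles

We use the notation of Section 1.3. We call $F$ *centered* if $\mathbb EF_n=0$ for all $n$. Subtracting $\mathbb EF_n$ at most doubles $\kappa_q$. Couplings are glued along common marginals without further mention.

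### A.1. Martingale approximation

The following lemma is in the spirit of [BH].

**Lemma A.1.** *Assume $F_1\in L^1$ and $\kappa_2<\infty$. There is $\chi$ with $|\mathbb EF_n-n\chi|\le\kappa_2$ for all $n$. If moreover $F$ is centered and $F_1\in L^2$, there is a martingale $H$ with stationary ergodic $L^2$ increments such that, for every convex nondecreasing $\varphi:\mathbb R_+\to\mathbb R_+$,*
$$\mathbb E\varphi(|F_n-H_n|)\le\sup_{k\le k'}\mathbb E\varphi(4|\Delta(k,k')|).\tag{A.1}$$

*Proof.* The first claim holds because $n\mapsto\mathbb EF_n$ is additive up to $\kappa_2$.

Extend $(b_k)$ to $k\in\mathbb Z$. Let $T$ be the shift, and $\mathbb E_k$ the conditional expectation given $(b_j)_{j\le k}$. For $j\le0\le n\le j'$, we have $F(j,j')=F(j,0)+F_n+F(n,j')+\Delta_1+\Delta_2$, where each $\Delta_l$ has the law of a defect. Therefore
$$(\mathbb E_n-\mathbb E_0)F(j,j')=F_n+(\mathbb E_n-\mathbb E_0)(\Delta_1+\Delta_2).$$
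In particular $(\mathbb E_1-\mathbb E_0)F(j,j')$ is bounded in $L^2$.

Let $\Phi_N$ be the average of $F(j,j')$ over $N<-j\le2N$ and $N<j'\le2N$. Along a subsequence, $(\mathbb E_1-\mathbb E_0)\Phi_N$ has a weak limit $H_1$. A fixed shift changes only a proportion $O(1/N)$ of the terms of $\Phi_N$. Hence $H_n=\sum_{k<n}H_1\circ T^k$ is the weak limit of $(\mathbb E_n-\mathbb E_0)\Phi_N$, and it is a martingale.

Thus $H_n-F_n$ is a weak limit of averages of sums of four conditional expectations of defects, up to signs. Jensen's inequality and weak lower semicontinuity give (A.1). ∎

We record three consequences for centered $F$ with $F_1\in L^2$ and $\kappa_2<\infty$. First, with $A=\mathrm{Cov}(H_1)$ and $q\ge2$,
$$\|F_n-H_n\|_q\le4\kappa_q,\qquad \tfrac1n\mathrm{Cov}(F_n)=A+O(n^{-1/2}).\tag{A.2}$$
The implied constant depends only on $d$, $A$ and $\kappa_2$. We call $A$ the *covariance* of $F$.

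Second, $N_n=F_n-\sum_{k\le n}F_1(b_k)$ is a centered cocycle with the same defects as $F$, and $N_1=0$. By (A.2), the increments of its martingale have $L^q$ norm at most $4\kappa_q$. The inequalities of Burkholder and Doob give
$$\big\|\max_{k\le n}|N_k|\big\|_q\le Cq\,\kappa_q\sqrt n .\tag{A.3}$$

Third, suppose that all $4|\Delta(k,k')|$ are dominated by one variable $\zeta\in L^2$. Then (A.1) gives $\mathbb P(|F_n-H_n|>2t)\le t^{-1}\mathbb E(\zeta-t)_+$. This is summable for $t=\varepsilon\sqrt n$, so
$$F_n-H_n=o(\sqrt n)\quad\text{a.s.}\tag{A.4}$$

**Reduction.** To prove Theorem 1.5, we may assume that $F$ is centered. By (A.2) and Borel–Cantelli, its projection to $\ker A$ is almost surely $o(n^{1/p})$ in the first case and $O(\log n)$ in the second. After a linear change of coordinates, *we may therefore assume that $A=I$*.

### A.2. Gaussian transport

Let $\mathsf N$ denote the standard Gaussian measure on a Euclidean space. The next lemma refines the Dacorogna–Moser argument, as used by Ledoux [Le], by following one projection separately.

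**Lemma A.2.** *Let $q\ge2$, let $\rho\in L^q(\mathsf N)$ be a probability density, and let $\Pi$ be an orthogonal projection. Let $\bar\rho$ be the conditional expectation of $\rho$ given $\Pi$. There is a coupling $(x_0,x_1)$ of $\mathsf N$ and $\rho\mathsf N$ such that*
$$\|x_1-x_0\|_q\le6q\|\rho-1\|_q,\qquad\|\Pi(x_1-x_0)\|_q\le2q\|\bar\rho-1\|_q .$$

*Proof.* Let $P_t$ be the Ornstein–Uhlenbeck semigroup. For centered $h\in L^q$, the field $v_h=\int_0^\infty\nabla P_th\,dt$ satisfies $\int h\varphi\,d\mathsf N=\int v_h\cdot\nabla\varphi\,d\mathsf N$ for all test functions $\varphi$. Mehler's formula gives $|\nabla P_th|^2\le(e^{2t}-1)^{-1}P_t(h^2)$. Hence $\|v_h\|_q\le2\|h\|_q$.

Apply this to $\bar\rho-1$ on the image of $\Pi$, and to $\rho-\bar\rho$ on each fibre of $\Pi$. The sum $v$ of the two fields satisfies
$$\int(\rho-1)\varphi\,d\mathsf N=\int v\cdot\nabla\varphi\,d\mathsf N,\qquad\|v\|_q\le6\|\rho-1\|_q,\qquad\|\Pi v\|_q\le2\|\bar\rho-1\|_q .$$

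Put $\rho_t=1+t(\rho-1)\ge1-t$. The measures $\rho_t\mathsf N$ solve the continuity equation with velocity $v/\rho_t$. This velocity lies in $L^{3/2}(\rho_t\,d\mathsf N\,dt)$. The superposition principle [AGS, Theorem 8.2.1] therefore gives a random absolutely continuous curve $(x_t)_{0\le t\le1}$ such that $x_t$ has law $\rho_t\mathsf N$ and $\dot x_t=(v/\rho_t)(x_t)$.

We have $\|\dot x_t\|_q\le(1-t)^{1/q-1}\|v\|_q$, and likewise for $\Pi\dot x_t$. Integrating over $t$ proves the lemma. ∎

Let $\mathcal P_k$ be the $k$-th Hermite space on $\mathbb R^d$. For $Q\in\mathcal P_k$, the coordinates of $\nabla Q$ lie in $\mathcal P_{k-1}$, and $\|\nabla Q\|_2=\sqrt k\|Q\|_2$. By hypercontractivity, $\|Q\|_q\le q^{k/2}\|Q\|_2$.

Let $g=(g_1,\dots,g_m)$ be standard Gaussian in $(\mathbb R^d)^m$, and put $G=m^{-1/2}\sum g_k$. For a random vector $y\in\mathbb R^d$ on the same space, set
$$\theta_k(y)=\sup\big\{|\mathbb E[y\cdot\nabla Q(G)]|:Q\in\mathcal P_k,\ \|Q\|_2=1\big\}\le\sqrt k\|y\|_2 .$$

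The next lemma is the heart of the proof. That almost Gaussian summands can be coupled with an improved error is also the theme of [GZ], by a different method.

**Lemma A.3.** *Let $q>2$, put $\alpha=5+4/(q-2)$, and let $M\ge4q$ be an integer. Assume that $y$ is centered and that $\varepsilon=\|y\|_q\le M^{-\alpha}$. Let $(g^j,G_j,y_j)_{j\le M}$ be independent copies of $(g,G,y)$, and put $\mathbf g=(g^1,\dots,g^M)$. There is a standard Gaussian vector $\mathbf g'=(g'_1,\dots,g'_{Mm})$ such that $\|\mathbf g'-\mathbf g\|_q\le CM^{5/2}\varepsilon$ and*
$$\Big\|\sum_{j\le M}(G_j+y_j)-\frac1{\sqrt m}\sum_{k\le Mm}g'_k\Big\|_q\le\Big(M^{1/q}+\frac{Cq^3}{\sqrt M}\Big)\varepsilon+Cq^3\big(\sqrt M\theta_2(y)+\theta_3(y)\big).$$
*The constant $C$ is absolute.*

*Proof.* **Step 1: truncation.** Put $\eta=M^{-3}$, $w=y\mathbf 1_{|y|>\eta}$ and $u=y-w+\mathbb Ew$. Then $u$ is centered, $|u|\le2\eta$ and $\|u\|_q\le2\varepsilon$. By the choice of $\alpha$,
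$$\|w\|_2\le\varepsilon(\varepsilon/\eta)^{q/2-1}\le M^{-2}\varepsilon,\qquad\mathbb P(|y|>\eta)^{1/q}\le M^{-2}.$$

Let $R=u_1+\dots+u_{M-1}$, so that $|R|\le2M^{-2}$ and $\|R\|_q\le2M\varepsilon$. We have $\sum_jy_j-R=y_M+\sum_{j<M}(w_j-\mathbb Ew)$. Considering the index at which $|y_j|$ is largest, we get
$$|y_M|+\sum_{j<M}|w_j|\le\max_j|y_j|+\sum_j|y_j|\,\mathbf 1\{|y_l|>\eta\text{ for some }l\ne j\}.$$
By independence, it follows that
$$\Big\|\sum_jy_j-R\Big\|_q\le(M^{1/q}+2M^{-1/2})\varepsilon .\tag{A.5}$$

**Step 2: absorbing $R$.** Define $\tilde{\mathbf g}$ by adding $R/\sqrt m$ to each of the $m$ vectors of $g^M$. Then
$$|\tilde{\mathbf g}-\mathbf g|=|R|,\qquad m^{-1/2}\sum_k\tilde g_k=\sum_jG_j+R.$$
Since $g^M$ is independent of $(R,g^1,\dots,g^{M-1})$, the law of $\tilde{\mathbf g}$ is $\rho\mathsf N$, where
$$\rho(\mathbf g)=\mathbb E\big[e^{R\cdot G_M-|R|^2/2}\mid\mathbf g\big].$$
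For fixed $R$, the $k$-th Hermite component of the exponential has $L^q$ norm at most $(\sqrt q|R|)^k$. Since $\sqrt q|R|\le1/2$, we get $\|\rho-1\|_q\le4\sqrt qM\varepsilon$.

Let $\Pi$ be the projection onto constant sequences. It is determined by $Y=M^{-1/2}\sum G_j$, and $|\Pi\mathbf g|=|Y|$. With $\Psi=\mathbb E[R\cdot G_M\mid Y]$, the same expansion gives
$$\|\bar\rho-1-\Psi\|_q\le2q\,\big\||R|^2\big\|_q\le8q\varepsilon/M .$$

**Step 3: the linear term.** Let $Q\in\mathcal P_k$. We integrate by parts in $G_M$. We then use Mehler's formula, in the form $\mathbb E[\nabla Q(Y)\mid g^j,y_j]=M^{-(k-1)/2}\nabla Q(G_j)$. This gives
$$\mathbb E[\Psi Q(Y)]=M^{-1/2}\,\mathbb E[R\cdot\nabla Q(Y)]=(M-1)M^{-k/2}\,\mathbb E[u\cdot\nabla Q(G)].$$
So the $k$-th Hermite component of $\Psi$ has $L^2$ norm at most $M^{1-k/2}\theta_k(u)$.

This component vanishes for $k\le1$, because $u$ is centered. For $k=2,3$ we have $\theta_k(u)\le\theta_k(y)+2M^{-2}\varepsilon$. For $k\ge4$ we have $\theta_k(u)\le2\sqrt k\,\varepsilon$. Summing with hypercontractivity and $M\ge4q$, we obtain
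$$\|\bar\rho-1\|_q\le q\,\theta_2(y)+q^{3/2}M^{-1/2}\theta_3(y)+Cq^2\varepsilon/M .$$

**Step 4: transport.** Lemma A.2 gives a standard Gaussian vector $\mathbf g'$ with $\|\mathbf g'-\tilde{\mathbf g}\|_q\le24q^{3/2}M\varepsilon$ and
$$\Big\|m^{-1/2}\sum_k(\tilde g_k-g'_k)\Big\|_q\le2q\sqrt M\,\|\bar\rho-1\|_q .$$
Together with (A.5) and Step 3, this proves the lemma. ∎

### A.3. Change of scale

Let $F$ be centered with covariance $I$. An *$m$-coupling* is a joint realization of $(b_1,\dots,b_m)$ and of a standard Gaussian vector $(g_1,\dots,g_m)$. With $W_k=g_1+\dots+g_k$, its errors are
$$E=\|F_m-W_m\|_q,\qquad S=\big\|\max_{k\le m}|F_k-W_k|\big\|_q .$$
We write $y=(F_m-W_m)/\sqrt m$.

**Lemma A.4.** *Let $q,\alpha,M$ be as in Lemma A.3. Given an $m$-coupling with $E\le M^{-\alpha}\sqrt m$, there is an $Mm$-coupling whose errors satisfy*
$$E'\le(M^{1/q}+Cq^3M^{-1/2})E+Cq^3\big(\sqrt m\,\theta_3(y)+\sqrt M\big)+M\kappa_q,$$
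$$S'\le M^{1/q}S+CM^3E+2Mm^{1/q}\kappa_q .$$
*Here $C$ depends only on $d$ and on an upper bound for $\kappa_2$.*

*Proof.* Concatenate $M$ independent copies of the coupling, and replace $\mathbf g$ by the vector $\mathbf g'$ of Lemma A.3. For $jm<k\le(j+1)m$ we have
$$F_k=\sum_{l\le j}\big(F((l-1)m,lm)+\Delta((l-1)m,lm)\big)+F(jm,k)+\Delta(jm,k).$$
The defects contribute at most $M\kappa_q$ to $E'$, and at most $M\kappa_q+(Mm)^{1/q}\kappa_q$ to $S'$. The completed blocks contribute at most $ME$ to $S'$, and the current block at most $M^{1/q}S$. By Cauchy–Schwarz, $\max_k|W_k-W'_k|\le\sqrt{Mm}\,|\mathbf g-\mathbf g'|$. This gives the bound on $S'$.

For $Q\in\mathcal P_2$ of norm $1$, we have
$$\mathbb EQ(F_m/\sqrt m)=\mathbb EQ(G+y)=\mathbb E[y\cdot\nabla Q(G)]+O(\|y\|_2^2).$$
The left side is $O(m^{-1/2})$ by (A.2). Hence $\sqrt m\,\theta_2(y)\le C+CM^{-\alpha}E$. Lemma A.3 now gives the bound on $E'$. ∎

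### A.4. Polynomial moments

**Proposition A.5.** *Let $q>2$, $\varepsilon>0$ and $\kappa,\beta\ge1$. Let $F$ be centered with covariance $I$, and assume $\|F_1\|_2\le\kappa$, $\kappa_q\le\kappa$ and $\|F_1\|_q\le\beta$. For every $n$ there is an $n$-coupling with*
$$S\le C\beta\,n^{1/q+\varepsilon},$$
*where $C$ depends only on $d,q,\varepsilon,\kappa$.*

*Proof.* By (A.3) and the inequalities of Rosenthal and Doob,
$$\big\|\max_{k\le n}|F_k|\big\|_q\le C(\sqrt n+\beta n^{1/q}).\tag{A.6}$$
Fix $M\ge4q$ with $M^\varepsilon\ge2$ and $M^{1/2-1/q}\ge4$. Since $\sqrt m\,\theta_3(y)\le2E$, we may take $M$ so large that Lemma A.4 reads
$$E'\le2M^{1/q}E+C_1,\qquad S'\le M^{1/q}S+C_1(E+m^{1/q}),\tag{A.7}$$
with $C_1$ independent of $\beta$ and $m$.

*Initial scale.* Let $J$ be a large integer. Put $k=J^2\lceil\beta^{2q/(q-2)}\rceil$ and $m_0=Jk$. Up to an error at most $\kappa/\sqrt J$ in $L^q$, the vector $F_{m_0}/\sqrt{m_0}$ is a normalized sum of $J$ independent copies of $F_k/\sqrt k$. These copies are centered. They are uniformly bounded in $L^q$ by (A.6), and their covariance is $I+O(1/J)$ by (A.2).

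By Lyapunov's theorem, the normalized sum converges in law to $\mathsf N$ as $J\to\infty$, uniformly over all admissible $F$ and $\beta$. The $q$-th power of its norm is uniformly integrable: truncate the summands at a large fixed level and apply Rosenthal's inequality to both parts. The convergence therefore holds for the $L^q$ Wasserstein distance.

We can thus fix $J$, independent of $F$ and $\beta$, such that $C_1\le\frac12M^{-\alpha}\sqrt{m_0}$ and such that some $m_0$-coupling has $E_0\le M^{-\alpha}\sqrt{m_0}$.

For $n\le m_0$ we have $\sqrt n\le C\beta n^{1/q}$. By (A.6), every $n$-coupling then has $S\le C\beta n^{1/q}$. This settles the case $n\le m_0$, and it bounds $E_0$ and $S_0$ by $C\beta m_0^{1/q}$.

*Iteration.* Put $m_r=M^rm_0$. By (A.7), the condition $E_r\le M^{-\alpha}\sqrt{m_r}$ passes from $r$ to $r+1$. So we can iterate, and (A.7) yields
$$E_r+S_r\le C\beta\,2^rm_r^{1/q}\le C\beta\,m_r^{1/q+\varepsilon}.$$
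For $n>m_0$, restrict the first of these couplings with $m_r\ge n$. ∎

*Proof of Theorem 1.5, first part.* Fix an integer $\varrho$ with $\varrho(1-2/p)>2$, then $\varepsilon>0$ with $\varrho q\varepsilon<q/p-1$. Put
$$n_j=j^\varrho,\qquad I_j=(n_{j-1},n_j],\qquad m_j=n_j-n_{j-1}\asymp n_j/j .$$
We couple the blocks $I_j$ independently, then correct the errors at their ends.

**Step 1: one block.** Write $m=m_j$, $h=F_1$ and $h'=h\mathbf 1_{|h|>m^{1/p}}$. Since $h\in L^p$,
$$\|h'\|_2\le Cm^{1/p-1/2},\qquad m\,\mathbb E|h'|\le Cm^{1/p},\qquad\|h-h'\|_q\le Cm^{1/p-1/q}.$$
The cocycle $\hat F_k=F_k-\sum_{l\le k}(h'(b_l)-\mathbb Eh')$ is centered and has the same defects as $F$. Its covariance is $\hat A=I+O(m^{1/p-1/2})$.

For large $j$, apply Proposition A.5 to $\hat A^{-1/2}\hat F$, with $\beta=Cm^{1/p-1/q}$. Replacing $\hat A^{1/2}W$ by $W$ costs $O(m^{1/p})$ in $L^q$, uniformly along the block. We obtain a coupling on $I_j$ such that
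$$\max_{k\in I_j}\big|F(n_{j-1},k)-(W_k-W_{n_{j-1}})\big|\le\Sigma_j+\Lambda_j,$$
where
$$\|\Sigma_j\|_q\le Cm_j^{1/p+\varepsilon},\qquad\Lambda_j=\sum_{k\in I_j}|h'(b_k)|.$$
The finitely many remaining blocks are coupled arbitrarily.

**Step 2: these errors are $o(n_j^{1/p})$.** For $\Sigma_j$, this follows from $\sum_jn_j^{-q/p}\,\mathbb E\Sigma_j^q<\infty$.

Almost surely $|h(b_k)|\le k^{1/p}$ for large $k$. So $\Lambda_j$ eventually equals the sum $\Lambda'_j$ restricted to such indices. Rosenthal's inequality for nonnegative variables gives
$$\sum_jn_j^{-q/p}\,\mathbb E\Lambda_j'^{\,q}\le C\sum_j(m_j/n_j)^{q/p}+C\sum_kk^{-q/p}\,\mathbb E\big[|h|^q\mathbf 1_{|h|^p\le k}\big]\le C+C\,\mathbb E|h|^p .$$
Hence $\Lambda_j=o(n_j^{1/p})$ almost surely.

Finally, $\sum k^{-q/p}<\infty$ and Borel–Cantelli give $\Delta(n_{j-1},k)=o(k^{1/p})$ for $k\in I_j$. Altogether, almost surely,
$$\max_{k\in I_j}\big|F_k-F_{n_{j-1}}-(W_k-W_{n_{j-1}})\big|=o(n_j^{1/p}).\tag{A.8}$$

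**Step 3: correction.** Let $R_j$ be the vector inside the norm in (A.8) for $k=n_j$, and put $R_0=0$. It depends only on the first $j$ blocks. For $k\in I_j$, set
$$\tilde g_k=g_k+R_{j-1}/m_j .$$
The partial sums of $\tilde g$ satisfy $\tilde W_{n_j}=F_{n_j}-R_j$. With (A.8), this gives $F_k-\tilde W_k=o(k^{1/p})$ almost surely.

The shift on each block is determined by the previous blocks. Its total squared norm $\sum_j|R_{j-1}|^2/m_j$ is almost surely finite, by the choice of $\varrho$. Stop the shift before this sum exceeds a constant, apply Girsanov's theorem, and let the constant tend to infinity. This shows that the law of $(\tilde g_k)$ is absolutely continuous with respect to $\mathsf N^{\otimes\mathbb N}$.

By Kolmogorov's zero–one law, these two laws agree on the tail $\sigma$-algebra. Goldstein's theorem [Gol] says that two such laws admit a coupling under which the sequences eventually coincide. So there is an i.i.d. standard Gaussian sequence whose partial sums differ from $\tilde W_k$ by $O(1)$. Interpolating these sums by Brownian bridges gives the required Brownian motion. ∎

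### A.5. Exponential moments

We use one bound of Fang and Koike [FK, Sections 2.3 and 4]. Let $Y_1,\dots,Y_J$ be i.i.d. centered vectors in $\mathbb R^d$ with covariance $I$ and $\mathbb Ee^{|Y_1|/h}\le2$. For every $q\ge2$, the $L^q$ Wasserstein distance from the law of $J^{-1/2}\sum Y_j$ to $\mathsf N$ is at most $C_d\,q^{5/2}h^2J^{-1/2}$.

*Proof of Theorem 1.5, second part.* Let $n$ be large, and put $q=\lceil\log n\rceil$ and $M=q^{10}$. Then $\alpha\le6$. Constants below do not depend on $n$. We construct an $n$-coupling with $S\le Cq^{262}$, making no attempt to optimize exponents.

**Step 1: third moments.** For a unit vector $v$, put $t_m=\mathbb E(v\cdot F_m)^3$. By (A.3), $\|F_m\|_3\le C\sqrt m$. Independence and centering then give $|t_{m+m'}-t_m-t_{m'}|\le C(m+m')$. Repeated halving yields $|t_m|\le Cm\log(2m)$.

By polarization, $\mathbb EQ(F_m/\sqrt m)=O(m^{-1/2}\log(2m))$ for $Q\in\mathcal P_3$ of norm $1$. Taylor's formula gives $\mathbb EQ(G+y)=\mathbb E[y\cdot\nabla Q(G)]+O(\|y\|_4^2)$ when $\|y\|_4\le1$.

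If $m\le n$ and $E\le q^{-60}\sqrt m$, we deduce $\sqrt m\,\theta_3(y)\le Cq+Cq^{-60}E$. Lemma A.4 becomes
$$E'\le(M^{1/q}+Cq^{-2})E+q^{12},\qquad S'\le M^{1/q}S+Cq^{30}E+q^{12}.\tag{A.9}$$

**Step 2: initial scale.** Put $k=q^{130}$, $J=k^3$ and $m_0=Jk=q^{520}$. Apply (A.3) to the cocycle $(F_{jk})_j$. It shows that $F_{m_0}/\sqrt{m_0}$ is within $Cq^2k^{-1/2}$ in $L^q$ of a normalized sum of $J$ independent copies of $F_k/\sqrt k$.

These copies have covariance $I+O(k^{-1/2})$. Moreover $\|F_k\|_r\le Ckr$ for all $r\ge2$, by the triangle inequality. After normalizing the covariance, the bound of Fang and Koike applies with $h=C\sqrt k$. We obtain an $m_0$-coupling with
$$E_0/\sqrt{m_0}\le Cq^{5/2}k^{-1/2}\le q^{-60}.$$
Thus $E_0\le q^{200}$. By (A.3) and Burkholder's inequality, $S_0\le Cq^2\sqrt{m_0}=Cq^{262}$.

**Step 3: iteration.** By (A.9), the condition $E\le q^{-60}\sqrt m$ is preserved from one scale to the next. The number $r$ of steps needed to reach the scale $n$ satisfies $M^r\le n$. Hence $r\le q$ and $(M^{1/q}+Cq^{-2})^r\le C$. It follows that $E\le Cq^{200}$ at every step, and then that $S\le Cq^{262}$.

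**Step 4: conclusion.** Use these couplings independently on the blocks $(2^{j-1},2^j]$. By Markov's inequality and Borel–Cantelli, the maximal error on the $j$-th block is almost surely $O(j^{262})$. The defects $\Delta(2^{j-1},k)$ on this block have uniformly exponential tails, so they are almost surely $O(j)$. Summing over $j$ gives the theorem with $C_0=263$. ∎
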